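\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\av}{av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Large deviations for vincular and bivincular patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a joint large deviation principle for the numbers of occurrences of any finite family of vincular or bivincular patterns in a uniform random permutation. The rate function is obtained by minimizing an entropy, which takes a simple form for vincular patterns in a permutation and its inverse. We deduce a variational formula for the number of permutations avoiding given vincular patterns, up to a subexponential factor, and evaluate it for 12-34. We also study permutations weighted by a pattern with one dash: the free energy is analytic when the dash isolates a single letter, whereas two long blocks force a phase transition of first order.
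\end{abstract}

\maketitle

\section*{Introduction}

A vincular pattern is a permutation pattern in which certain letters must occupy adjacent positions. Babson and Steingr\'imsson~\cite{BS} introduced these patterns to classify Mahonian statistics. Bivincular patterns~\cite{BCDK} may also require certain values to be adjacent. The typical fluctuations of a vincular pattern count in a uniform permutation are Gaussian, by a theorem of Hofer~\cite{Ho}.

Large deviations are understood in two extreme cases. For classical patterns, which have no adjacency condition, they follow from the large deviation principle for permutons~\cite{Tr,Mu,KKRW,BDMW}. For consecutive patterns they follow from the Donsker--Varadhan theory of independent sequences~\cite{DV}. Neither result covers a pattern such as 12-34, whose count depends on how the local structure of the permutation is distributed over positions and values. Some particular statistics have been treated, notably the major index~\cite{MN} and the pair formed by descents and inverse descents~\cite{BBFR}. As far as we know, the general problem has remained open.

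Theorem~\ref{thm:main} solves it:\medskip

\emph{The densities of any finite family of bivincular patterns in a uniform permutation of size $n$ satisfy a large deviation principle at speed $n$. The rate of a vector $t$ is the least entropy cost of a limit object with densities $t$.}\medskip

The limit objects are invariant random labelings of a free group. Their cost is built from Bowen's $f$-invariant~\cite{Bo1}. In the proof we count labelings that are locally consistent and then show that they record true neighborhoods; this method comes from work of Bowen~\cite{Bo2} and of Bordenave and Caputo~\cite{BC} on random actions and sparse graphs.

For vincular patterns, Theorem~\ref{thm:rows} gives a simpler rate. It implies that classical patterns of $\si$, consecutive patterns of $\si$ and consecutive patterns of $\si^{-1}$ deviate independently. This extends the additivity of rates found in~\cite{BBFR} for descents, and gives an entropic counterpart of a product theorem for feasible regions~\cite{BP}. We also express Elizalde's growth constant~\cite{El} for avoidance as a value of the rate function. For 12-34, a case left open in~\cite{El}, the constant is $1/\log 4$, as predicted by the series analysis of Bevan, Cheon and Kitaev~\cite{BCK}.
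\medskip

The paper is organized as follows. Section~\ref{sec:defs} defines patterns and their limit objects. Section~\ref{sec:ldp} contains a counting lemma and the two large deviation principles that follow from it. Section~\ref{sec:avoid} deals with avoidance and with feasible densities. Section~\ref{sec:dash} is devoted to patterns with one dash, and Section~\ref{sec:end} lists some questions that we leave open.

\section{Definitions and Notation}
\label{sec:defs}

\subsection{Patterns}

We write $[m]=\{1,\ldots,m\}$ and identify $\si\in S_n$ with its set of \emph{points} $(i,\si_i)$. Random permutations are uniform in $S_n$.

\begin{defi}[Bivincular pattern]
A \emph{pattern} is a triple $\pi=(\tau,X,Y)$ with $\tau\in S_k$ and $X,Y\subseteq[k-1]$. An \emph{occurrence} of $\pi$ in $\si$ is a sequence $i_1<\cdots<i_k$ such that:

(1) $\si_{i_1},\ldots,\si_{i_k}$ are in the same relative order as $\tau$;

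(2) $i_{j+1}=i_j+1$ for $j\in X$;

(3) for $j\in Y$, the $j$th and $(j+1)$st smallest of these values differ by $1$.
\end{defi}

We do not allow conditions that tie a letter to the border of the permutation. A pattern is \emph{vincular} if $Y=\emptyset$. It is then written as $\tau$ with a dash after the $j$th letter for each $j\in[k-1]\setminus X$. A vincular pattern is \emph{classical} if $X=\emptyset$ and \emph{consecutive} if $X=[k-1]$.

The \emph{graph} of $\pi$ has the letters $1,\ldots,k$ as vertices. It has an edge labeled $a$ from $j$ to $j+1$ for each $j\in X$, and an edge labeled $b$ from $\tau^{-1}(j)$ to $\tau^{-1}(j+1)$ for each $j\in Y$. Two parallel edges count as a cycle. The components for the $a$-edges alone are the \emph{position blocks}, and those for the $b$-edges alone are the \emph{value blocks}.

Suppose that the graph has $r$ components. An occurrence is determined by one point in each of them. We define the \emph{density} $d_\pi(\si)\in[0,1]$ as the number of occurrences divided by $n^r$. For a finite family $\Pi$ we set $d_\Pi=(d_\pi)_{\pi\in\Pi}$.

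\subsection{Entropy and large deviations}

Shannon entropy is denoted by $\Ent$, and relative entropy with respect to Lebesgue measure by $D$. The integer $m$ is always a power of $2$. To \emph{discretize} $x\in[0,1]$ is to replace it by $\max(1,\lceil mx\rceil)\in[m]$. For a law $\mu$ on $[0,1]^d$ with discretization $\mu_m$, it is classical that
\begin{equation}
\label{eq:discrete}
d\log m-\Ent(\mu_m)\nearrow D(\mu)\qquad(m\to\infty).
\end{equation}
If $D(\mu)$ is finite, then $\mu$ has a density. Spaces of probability measures carry the weak topology, and laws on a finite set are compared in $\ell^1$ distance.

A sequence $Z_n$ satisfies a \emph{large deviation principle} (LDP) with lower semicontinuous rate $I$ if, for all open sets $O$ and closed sets $C$,
\[
\liminf \frac1n\log\PP(Z_n\in O)\geq-\inf_OI,\qquad
\limsup \frac1n\log\PP(Z_n\in C)\leq-\inf_CI.
\]
In a compact metric space it is enough to check the following \emph{local criterion} at every point $z$, where $N$ runs over a base of neighborhoods of $z$ \cite[Theorem 4.1.11]{DZ}:
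\[
\inf_N\liminf\frac1n\log\PP(Z_n\in N)=\inf_N\limsup\frac1n\log\PP(Z_n\in N)=-I(z).
\]
We will use the contraction principle in the following standard form, with $\min\emptyset=\infty$.

\begin{lemma}
\label{lem:contraction}
Suppose that $Z(\si)$ satisfies an LDP with rate $J$ in a compact metric space. Let $f:\{J<\infty\}\to\mathbb{R}^\Pi$ be continuous. Assume that $d_\Pi(\si)\to f(z)$ along every sequence of permutations with sizes tending to infinity such that $Z(\si)\to z$ and $J(z)<\infty$. Then $d_\Pi(\si)$ satisfies an LDP with rate $I(t)=\min\{J(z):f(z)=t\}$.
\end{lemma}

\begin{proof}
The sets $\{J\leq c\}$ are compact, so the minimum is attained and $I$ is lower semicontinuous. Suppose that $J(z)<\infty$ and that $f(z)$ lies in an open set $O$. By assumption, $z$ has a neighborhood $N$ such that $Z(\si)\in N$ implies $d_\Pi(\si)\in O$ for large $n$. This gives the lower bound.

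Now let $C$ be closed and $c<\inf_CI$. If $J(z)\leq c$, the previous observation applies with $O$ the complement of $C$. If $J(z)>c$, some neighborhood of $z$ has probability at most $e^{-cn}$ for large $n$. A finite cover by these neighborhoods gives the upper bound.
\end{proof}

Let $c_n(\delta)\geq0$ be nondecreasing in $\delta>0$. We say that it has \emph{exponent} $E$ if the lower and upper limits of $\frac1n\log c_n(\delta)$ as $n\to\infty$ both tend to $E$ as $\delta\to0$. In that case there is a sequence $\delta_n\to0$ with $c_n(\delta_n)\geq e^{nE-o(n)}$.
\medskip

\noindent{\bf Words:} Let $\A$ be a finite alphabet and $k\geq2$. A law $P$ on $\A^k$ is \emph{balanced} if its first $k-1$ letters and its last $k-1$ letters have the same law $P^-$. We then put $\ent(P)=\Ent(P)-\Ent(P^-)$. The \emph{frequencies} of a word are the empirical law of its factors of length $k$, read cyclically. We recall the LDP for these frequencies in a uniform word (see \cite[Chapter II]{dH}), in counting form.

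\begin{prop}
\label{prop:words}
If $P$ is balanced, the number of words in $\A^n$ with frequencies within $\delta$ of $P$ has exponent $\ent(P)$.
\end{prop}

\subsection{Profiles}

Let $G$ be the free group on $a,b$, with identity $1$, and let $B_R$ be the set of its elements of length at most $R$. The group acts on the right on the points of $\si$: the point $\omega\cdot a$ has the position following that of $\omega$, and $\omega\cdot b$ has the following value, both cyclically. We let $\nu_\si$ be the law of $(\frac1n\,\omega\cdot g)_{g\in G}$ for a uniform point $\omega$ of $\si$. It is a probability measure on the compact space $([0,1]^2)^G$, whose coordinates we write $z_g=(x_g,y_g)$.

\begin{defi}[Profile]
A \emph{profile} is a probability measure $\nu$ on $([0,1]^2)^G$ such that:

(1) $(z_{hg})_{g}$ has the same law as $(z_g)_g$ for every $h\in G$;

(2) $x_a=x_1$ and $y_b=y_1$ almost surely;

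(3) $x_1$ and $y_1$ are uniform on $[0,1]$.
\end{defi}

Any limit of measures $\nu_\si$ with sizes tending to infinity is a profile. For finite $W\subset G$, let $\Ent_m(W)$ be the entropy of the discretized family $(z_g)_{g\in W}$. We set
\[
J_{m,R}(\nu)=3\Ent_m(B_R)-\Ent_m(B_R\cup aB_R)-\Ent_m(B_R\cup bB_R)
\]
and $J(\nu)=\sup_{m,R}J_{m,R}(\nu)$. If $\nu$ is not a profile, we set $J(\nu)=\infty$.

We now define the density of a pattern $\pi$ in $\nu$. If the graph of $\pi$ has a cycle, we put $d_\pi(\nu)=0$. Otherwise, choose a root in each component, and let $g_j\in G$ be the word read along the path from the root to the letter $j$. Take an independent sample of $\nu$ for each component, and place the letter $j$ at the point $z_{g_j}$ of its sample. Then $d_\pi(\nu)$ is the probability of the following event: letters in different position blocks have their abscissas, and letters in different value blocks have their ordinates, in the strict order prescribed by $\tau$.

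Vincular patterns only involve the direction $a$, which leads to a smaller object.

\begin{defi}[Row profile]
A \emph{row profile} is the law $\rho$ of a sequence $(s,v_1,v_2,\ldots)$ in $[0,1]$ such that $s$ and $v_1$ are uniform and $(s,v_2,v_3,\ldots)$ also has law $\rho$.
\end{defi}

We let $\rho_\si$ be the law of $\frac1n(i,\si_i,\si_{i+1},\ldots)$, with $i$ uniform in $[n]$ and indices taken modulo $n$. Let $\pi$ be vincular with blocks of lengths $k_1,\ldots,k_r$. Take $r$ independent samples of $\rho$ and keep $s,v_1,\ldots,v_{k_j}$ from the $j$th one. Then $d_\pi(\rho)$ is the probability that the $r$ values of $s$ increase and that the concatenated values $v$ are ordered as $\tau$.

Let $D_k(\rho)$ be the relative entropy of the law of $(s,v_1,\ldots,v_k)$, and let $D_{k,m}(\rho)$ be its approximation~\eqref{eq:discrete}. We have $D_{0,m}=0$. Since conditioning reduces entropy, the increments $D_{k,m}-D_{k-1,m}$ are nondecreasing in $k$. Hence $D_k/k$ is nondecreasing, and we put
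\[
H(\rho)=\lim_k D_k(\rho)/k=\sup_k D_k(\rho)/k.
\]
In the same way, a stationary law $\gamma$ on $[0,1]^{\mathbb N}$ with $k$-dimensional marginals $\gamma^k$ has the Donsker--Varadhan entropy $h(\gamma)=\sup_kD(\gamma^k)/k$. The conditional law $\rho_s$ of $(v_1,v_2,\ldots)$ given $s$ is stationary for almost every $s$. The chain rule and monotone convergence give
\begin{equation}
\label{eq:integral}
H(\rho)=\int_0^1h(\rho_s)\,ds.
\end{equation}

\section{The large deviation principle}
\label{sec:ldp}

Both principles in this section come from reading a labeled permutation twice, once by positions and once by values.

\subsection{Main result}

\begin{thm}
\label{thm:main}
The measure $\nu_\si$ satisfies an LDP with rate $J$. For every finite family $\Pi$ of bivincular patterns, $d_\Pi(\si)$ satisfies an LDP with rate
\[
I_\Pi(t)=\min\{J(\nu):d_\Pi(\nu)=t\}.
\]
\end{thm}

The proof requires two lemmas. Fix $m$, an integer $k\geq2$, a finite alphabet $\A$ and a surjection $(\xi,\eta):\A\to[m]^2$. A \emph{marked permutation} is a permutation in which each point $(i,\si_i)$ carries a letter $\alpha\in\A$ with $\xi(\alpha)=\lceil mi/n\rceil$ and $\eta(\alpha)=\lceil m\si_i/n\rceil$. We denote by $w$ the word of marks read by increasing position, and by $w'$ the word read by increasing value.

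\begin{lemma}
\label{lem:count}
Let $P,Q$ be balanced laws on $\A^k$ with the same one-letter marginal $p$, under which $\xi$ and $\eta$ are uniform. Assume that $\xi$ is constant along each word in the support of $P$, and $\eta$ along each word in the support of $Q$. Let $M_n(\delta)$ count the marked permutations of size $n$ for which $w$ and $w'$ have frequencies within $\delta$ of $P$ and $Q$ respectively. Then $M_n(\delta)/n!$ has exponent
\[
\ent(P)+\ent(Q)-\Ent(p).
\]
\end{lemma}

\begin{proof}
Two words $w,w'$ come from a marked permutation exactly when $\xi(w_i)=\eta(w'_i)=\lceil mi/n\rceil$ for all $i$ and each letter $\alpha$ occurs the same number $n_\alpha$ of times in both. They then come from $\prod_\alpha n_\alpha!$ marked permutations, since it remains to match the occurrences of each letter in $w$ with those in $w'$. By Stirling's formula, uniformly in $(n_\alpha)$,
\begin{equation}
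\label{eq:stirling}
\frac1{n!}\prod_\alpha n_\alpha!=\exp\bigl(-n\Ent((n_\alpha/n)_\alpha)+o(n)\bigr).
\end{equation}
With Proposition~\ref{prop:words} this gives the upper bound.

For the lower bound, let $\ell_c\geq n/m-1$ be the number of $i\in[n]$ with $\lceil mi/n\rceil=c$. We first choose nonnegative integers $n_\alpha=np(\alpha)+O(1)$ such that
\[
\sum_{\xi(\alpha)=c}n_\alpha=\sum_{\eta(\alpha)=c}n_\alpha=\ell_c\qquad(c\in[m]).
\]
To do so, start from $\lfloor(n-m)p(\alpha)\rfloor$. No sum then exceeds $\ell_c$, and the deficits for $\xi$ and for $\eta$ have the same bounded total. They can be filled one unit at a time because $(\xi,\eta)$ is surjective.

Let $P_c$ be $P$ conditioned on $\xi=c$. It is balanced, and $\ent(P)$ is the average of the numbers $\ent(P_c)$. For each $c$, choose a word of length $\ell_c$ on the alphabet $\xi^{-1}(c)$ with frequencies $P_c+o(1)$, and concatenate these words. By Proposition~\ref{prop:words} we obtain $e^{n\ent(P)-o(n)}$ words $w$.

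Each of them can be given exactly the letter counts $n_\alpha$ by changing $o(n)$ letters without changing their values of $\xi$. This operation is at most $e^{o(n)}$-to-one, and the frequencies remain $P+o(1)$. We construct the words $w'$ from $Q$ in the same way, and conclude by~\eqref{eq:stirling}.
\end{proof}

The second lemma shows that profiles of finite cost have no accidental ties.

\begin{lemma}
\label{lem:ties}
Let $J(\nu)<\infty$. Almost surely, $x_g\neq x_{g'}$ whenever $g^{-1}g'\notin\langle a\rangle$, and $y_g\neq y_{g'}$ whenever $g^{-1}g'\notin\langle b\rangle$.
\end{lemma}

\begin{proof}
The coordinate $x_g$ depends only on the coset $g\langle a\rangle$, and $y_g$ only on $g\langle b\rangle$. The ball $B_R$ spans a subtree of the Cayley tree with $|B_R|-1$ edges, each of which identifies two coordinates. So $(z_g)_{g\in B_R}$ is described by $|B_R|+1$ coordinates, one for each coset meeting $B_R$. It suffices to show that they have a joint density.

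Put $F(W)=(|W|+1)\log m-\Ent_m(W)$. By~\eqref{eq:discrete}, we need to bound $F(B_R)$ independently of $m$. Since $|B_R|+1=2\cdot3^R$ and $|B_R\cup aB_R|+1=3^{R+1}$, we have
\[
J_{m,R}=F(B_R\cup aB_R)+F(B_R\cup bB_R)-3F(B_R).
\]
The points $z_1$ and $z_a$ share a uniform abscissa, so $\Ent_m(\{1,a\})\leq2\Ent_m(\{1\})-\log m$. This means $F(\{1,a\})\geq2F(B_0)$. The same holds for $b$, whence $F(B_0)\leq J_{m,0}$.

For $R\geq1$ we have $B_R\cap aB_R=B_{R-1}\cup aB_{R-1}$. Submodularity of entropy and invariance give
\[
F(B_R\cup aB_R)\geq2F(B_R)-F(B_{R-1}\cup aB_{R-1}).
\]
Adding the same inequality for $b$ yields
\[
F(B_R)\leq J_{m,R}+J_{m,R-1}+3F(B_{R-1})\leq 2J(\nu)+3F(B_{R-1}),
\]
and the bound follows by induction on $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the local criterion. A measure that is not a profile has a neighborhood containing no $\nu_\si$ of large size, so we may assume that $\nu$ is a profile.

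Fix $m$ and $R$, and let $\A=([m]^2)^{B_R}$ with $(\xi,\eta)(\alpha)=\alpha(1)$. The \emph{type} at $h\in G$ is the discretization of $(z_{hg})_{g\in B_R}$. Let $P$ be the joint law under $\nu$ of the types at $1$ and $a$, and $Q$ that of the types at $1$ and $b$. Lemma~\ref{lem:count} applies with $k=2$, and gives the exponent
\[
\Ent(P)+\Ent(Q)-3\Ent(p)=-J_{m,R}(\nu).
\]
Let $N(\delta)$ be the set of measures for which the two corresponding laws are within $\delta$ of $P$ and $Q$. It is a neighborhood of $\nu$, since the boundaries of the cells are $\nu$-null. As $m,R,\delta$ vary, these sets form a base at $\nu$. We must therefore show that $\PP(\nu_\si\in N(\delta))$ has the same exponent as $M_n(\delta)/n!$.

The \emph{true type} of a point $\omega$ of $\si$ is the discretization of $(\frac1n\,\omega\cdot g)_{g\in B_R}$. Marking every point by its true type shows that $\PP(\nu_\si\in N(\delta))\leq M_n(\delta)/n!$.

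Conversely, take a marked permutation counted by $M_n(\delta)$, with marks $\alpha_\omega$. Call a pair $(\omega,\omega\cdot a)$ \emph{bad} if its marks lie outside the support of $P$, and similarly for $b$ and $Q$. There are at most $2\delta n$ bad pairs. Let $c\in\{a^{\pm1},b^{\pm1}\}$. If the step from $\omega$ to $\omega\cdot c$ is not a bad pair, then
\[
\alpha_\omega(cg)=\alpha_{\omega\cdot c}(g)\qquad\text{whenever }g,cg\in B_R.
\]
Suppose that $\omega\cdot B_R$ meets no bad pair. Applying this identity along a reduced word $g\in B_R$ gives $\alpha_\omega(g)=\alpha_{\omega\cdot g}(1)$. By the definition of a marking, this is the discretization of $\frac1n\,\omega\cdot g$. So the mark of $\omega$ is its true type.

It follows that at most $C\delta n$ marks are wrong, and that $\nu_\si\in N(C'\delta)$, for constants $C,C'$ depending only on $R$. A given permutation has at most $e^{n\eps(\delta)}$ markings with so few wrong marks, where $\eps(\delta)\to0$ as $\delta\to0$. Hence
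\[
\PP(\nu_\si\in N(C'\delta))\geq e^{-n\eps(\delta)}M_n(\delta)/n!,
\]
which proves the first assertion.

For the second we apply Lemma~\ref{lem:contraction}. Let $\nu_\si\to\nu$ with $J(\nu)<\infty$, and let $\pi$ have $r$ components. Each letter has at most one incoming and one outgoing edge of each label. Therefore a path without backtracking in the graph of $\pi$ spells a reduced word.

Suppose first that the graph is a forest. The event defining $d_\pi(\nu)$ is an open set $O$. Two letters in the same component but in different position blocks are joined by a reduced word involving $b$, so their abscissas are almost surely distinct by Lemma~\ref{lem:ties}. The same goes for ordinates, and ties between independent samples have probability zero. Thus the boundary of $O$ is $\nu^{\otimes r}$-null, and $\nu'\mapsto\nu'^{\otimes r}(O)$ is continuous at $\nu$. Moreover $d_\pi(\si)=\nu_\si^{\otimes r}(O)+o(1)$, because only a bounded number of choices for each root make an edge pass cyclically from $n$ to $1$. Hence $d_\pi(\si)\to d_\pi(\nu)$.

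Suppose now that the graph has a cycle. It spells a reduced word $g\notin\langle a\rangle$, and a fixed letter of every occurrence sits at a point with $\omega\cdot g=\omega$. So $d_\pi(\si)\leq\nu_\si(x_g=x_1)$. This tends to $0$, since the event is closed and $\nu$-null.
\end{proof}

\subsection{Vincular patterns in a permutation and its inverse}

Two row profiles $\rho,\rho'$ are \emph{compatible} if $(s,v_1)$ under $\rho$ has the law of $(v_1,s)$ under $\rho'$. For compatible row profiles with $H(\rho),H(\rho')<\infty$ we put
\[
K(\rho,\rho')=H(\rho)+H(\rho')-D_1(\rho).
\]
For all other pairs of measures we put $K=\infty$.

\begin{thm}
\label{thm:rows}
Let $\Pi,\Pi'$ be finite families of vincular patterns. The pair $(d_\Pi(\si),d_{\Pi'}(\si^{-1}))$ satisfies an LDP with rate
\[
(t,t')\mapsto\min\{K(\rho,\rho'):d_\Pi(\rho)=t,\ d_{\Pi'}(\rho')=t'\}.
\]
In particular, $I_\Pi(t)=\min\{H(\rho):d_\Pi(\rho)=t\}$.
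\end{thm}

\begin{proof}
We show that $(\rho_\si,\rho_{\si^{-1}})$ satisfies an LDP with rate $K$. Its limit points are compatible pairs of row profiles, so we fix such a pair.

Take $\A=[m]^2$, so that every permutation has exactly one marking. Let $P$ be the discretized law of $((s,v_1),\ldots,(s,v_k))$ under $\rho$, and $Q$ that of $((v_1,s),\ldots,(v_k,s))$ under $\rho'$. The corresponding laws for $\rho_\si$ and $\rho_{\si^{-1}}$ differ from the frequencies of $w$ and $w'$ by $O(mk/n)$. Write $\Delta_{k,m}=D_{k,m}-D_{k-1,m}$. Then $\ent(P)=\log m-\Delta_{k,m}(\rho)$, and similarly for $Q$, while $\Ent(p)=2\log m-D_{1,m}(\rho)$. By Lemma~\ref{lem:count} and the local criterion, the rate is the supremum of
\[
K_{k,m}=\Delta_{k,m}(\rho)+\Delta_{k,m}(\rho')-D_{1,m}(\rho).
\]
These numbers are nondecreasing in $k$ and $m$, since the neighborhoods become finer.

We have $\Delta_{k,m}(\rho')\geq D_{1,m}(\rho')=D_{1,m}(\rho)$, so $K_{k,m}\geq D_{k,m}(\rho)/k$. The supremum is thus infinite if $H(\rho)=\infty$, and by symmetry if $H(\rho')=\infty$. Otherwise all $D_k$ are finite, and we let first $m$ and then $k$ tend to infinity. The increments $D_k-D_{k-1}$ increase to $H$, so the limit is $K(\rho,\rho')$.

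When $H(\rho)<\infty$, all finite marginals of $\rho$ have densities. Pattern densities then converge as in the proof of Theorem~\ref{thm:main}, and Lemma~\ref{lem:contraction} applies. Finally $H(\rho')\geq D_1(\rho)$, with equality when the $v_i$ are independent given $s$ under $\rho'$. This gives the last assertion.
\end{proof}

\begin{cor}
\label{cor:additive}
Let $\Pi_0$ consist of classical patterns, and $\Pi_1,\Pi_2$ of consecutive patterns. The rate of $(d_{\Pi_0}(\si),d_{\Pi_1}(\si),d_{\Pi_2}(\si^{-1}))$ at $(t_0,t_1,t_2)$ is
\[
I_{\Pi_0}(t_0)+I_{\Pi_1}(t_1)+I_{\Pi_2}(t_2).
\]
\end{cor}

\begin{proof}
Call a row profile \emph{flat} if $D_1=0$. Let $H(\rho)<\infty$, let $\mu$ be the law of $(s,v_1)$, and let $F_s$ be the distribution function of the conditional law $\mu_s$ of $v_1$. Replacing each $v_i$ by $F_s(v_i)$ gives a flat row profile $\bar\rho$.

The map $F_s$ is strictly increasing on a set of full $\mu_s$-measure and sends $\mu_s$ to Lebesgue measure. So $\rho$ and $\bar\rho$ have the same consecutive densities. Comparing the conditional law of $(v_1,\ldots,v_k)$ with $\mu_s^{\otimes k}$, we also get
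\[
D_k(\rho)=kD(\mu)+D_k(\bar\rho).
\]
Conversely, the inverse distribution functions build $\rho$ from any flat $\bar\rho$ and any $\mu$ with uniform marginals and $D(\mu)<\infty$.

Treating $\rho'$ in the same way gives $K(\rho,\rho')=D(\mu)+H(\bar\rho)+H(\bar\rho')$. The three arguments can be chosen independently, and each determines one of the three density vectors. The minimum therefore splits into three terms. Each term vanishes somewhere, so it is the rate of the corresponding marginal.
\end{proof}

\section{Avoidance and feasible densities}
\label{sec:avoid}

In this section $\Pi$ is a finite family of vincular patterns.

\subsection{Growth of avoidance classes}

Let $\av_n(\Pi)$ count the permutations of size $n$ with no occurrence of a pattern in $\Pi$. For a single pattern, Elizalde~\cite{El} showed that $(\av_n/n!)^{1/n}$ converges. An LDP by itself only bounds this limit from above, since it does not distinguish no occurrence from few occurrences. We show that the bound is exact.

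A stationary law $\gamma$ on $[0,1]^{\mathbb N}$ is \emph{$\Pi$-free} if the following holds for every pattern of $\Pi$, with underlying permutation $\tau$ and block lengths $k_1,\ldots,k_r$: the concatenation of independent samples of $\gamma^{k_1},\ldots,\gamma^{k_r}$ is ordered as $\tau$ with probability zero.

\begin{thm}
\label{thm:avoid}
We have
\[
\lim_{n\to\infty}\left(\frac{\av_n(\Pi)}{n!}\right)^{1/n}=e^{-I_\Pi(0)},
\qquad I_\Pi(0)=\inf\{h(\gamma):\gamma\text{ is $\Pi$-free}\}.
\]
\end{thm}

\begin{proof}
Let $h^*$ be the infimum. The upper bound of the LDP shows that the upper limit is at most $e^{-I_\Pi(0)}$. It remains to prove that $I_\Pi(0)\geq h^*$ and that $\av_n(\Pi)/n!\geq e^{-nh^*}$.

For each pattern, the set of sequences ordered as $\tau$ is open. We write it as a countable union of products $O_1\times\cdots\times O_r$ with $O_j$ open in $[0,1]^{k_j}$. Then $\gamma$ is $\Pi$-free exactly when each of these products has a factor with $\gamma^{k_j}(O_j)=0$.

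Let $d_\Pi(\rho)=0$, and suppose that $\rho_s$ fails to be $\Pi$-free for $s$ in a set of positive measure. By countability, there is a single product, belonging to some $\pi\in\Pi$, whose factors all have positive $\rho_s$-measure for $s$ in a set of positive measure. Then
\[
d_\pi(\rho)\geq\int_{s_1<\cdots<s_r}\prod_j\rho_{s_j}^{k_j}(O_j)\,ds_1\cdots ds_r>0,
\]
a contradiction. So almost every $\rho_s$ is $\Pi$-free, and~\eqref{eq:integral} gives $H(\rho)\geq h^*$. By Theorem~\ref{thm:rows}, $I_\Pi(0)\geq h^*$.

Now let $\gamma$ be $\Pi$-free with $h(\gamma)<\infty$. By stationarity, almost surely no run of consecutive terms of a sample falls in one of the null factors $O_j$. Thus $\gamma^n$ is carried by the sequences with distinct terms that avoid $\Pi$. This set has volume $\av_n(\Pi)/n!$, so Jensen's inequality gives
\[
-\log(\av_n(\Pi)/n!)\leq D(\gamma^n)\leq nh(\gamma).\qedhere
\]
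\end{proof}

\begin{cor}
For the pattern \textup{12-34}, we have $(\av_n/n!)^{1/n}\to1/\log4$.
\end{cor}

\begin{proof}
For $\kappa\in[0,1]$, let $V_n(\kappa)$ be the volume of the set of $v\in[0,1]^n$ in which every ascent $v_i<v_{i+1}$ satisfies $v_i\leq\kappa\leq v_{i+1}$. Up to a null set, this says that each maximal run of terms on one side of $\kappa$ is decreasing. Nonempty decreasing runs below and above $\kappa$ have generating functions $E_1=e^{\kappa z}-1$ and $E_2=e^{(1-\kappa)z}-1$. The two kinds alternate, so
\[
\sum_{n\geq0}V_n(\kappa)z^n=\frac{(1+E_1)(1+E_2)}{1-E_1E_2}
=\frac1{e^{-\kappa z}+e^{-(1-\kappa)z}-1}.
\]
For $0<z<\log4$ the last denominator is at least $2e^{-z/2}-1>0$. Hence $E_1E_2<1$ and the series converges. For $\kappa=1/2$ its radius is exactly $\log4$.

If $\gamma$ is free of 12-34, the essential supremum of the bottoms of its ascents is at most the essential infimum of their tops. So for some $\kappa$, every $\gamma^n$ is carried by the set above. It follows that $nh(\gamma)\geq-\log V_n(\kappa)$ for all $n$, and thus $h(\gamma)\geq\log\log4$. By Theorem~\ref{thm:avoid}, the limit exists and is at most $1/\log4$. The reverse inequality follows from $\av_n/n!\geq V_n(1/2)$.
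\end{proof}

\subsection{The feasible region}

The \emph{feasible region} of $\Pi$ is the set of limits of $d_\Pi(\si)$ along sequences of permutations with sizes tending to infinity. It is closed.

\begin{prop}
The feasible region of $\Pi$ is the closure of $\{I_\Pi<\infty\}$.
\end{prop}

\begin{proof}
Points of finite rate are feasible by the lower bound of the LDP. Conversely, let $\si\in S_n$ and $L=\lfloor\sqrt n\rfloor$, and cut $[n]$ into intervals with lengths between $L$ and $2L$. Choose $s$ uniformly, and then $i_1$ uniformly in the interval containing $\lceil ns\rceil$. Let $i_1,i_2,\ldots$ run cyclically through this interval, and choose the $v_j$ independently and uniformly in $((\si_{i_j}-1)/n,\si_{i_j}/n)$.

This defines a row profile $\rho$. Given $s$, the density of $(v_1,\ldots,v_k)$ is at most $n^k$, so $H(\rho)\leq\log n$. The index $i_1$ is uniform in $[n]$. Hence the events defining $d_\pi(\rho)$ and $d_\pi(\si)$ agree, unless two samples use the same interval or a block passes the end of its interval. These exceptions have probability $O(L/n+1/L)$. So $d_\Pi(\si)$ is within $O(n^{-1/2})$ of a point of finite rate.
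\end{proof}

\section{Patterns with one dash}
\label{sec:dash}

Give $\si\in S_n$ the weight $\exp(\theta n\,d_\pi(\si))$, where $\theta$ is real. By Theorem~\ref{thm:main} and Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the \emph{free energy}
\[
\Lambda_\pi(\theta)=\lim_n\frac1n\log\EE\, e^{\theta n\,d_\pi(\si)}=\max_t\,(\theta t-I_\pi(t))
\]
exists. A point where $\Lambda_\pi$ is not differentiable is a \emph{first-order phase transition}: the typical density under the weighted law jumps there. If there is no such point, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} shows that $I_\pi$ is the Legendre transform of $\Lambda_\pi$, and in particular convex. Both behaviors occur for vincular patterns with one dash.

\subsection{A family with analytic free energy}

Let $\pi=\tau_0\text{-}\tau_1\cdots\tau_k$ with $k\geq2$. Reversal reduces the case of an isolated last letter to this one. Let $g(u_1,\ldots,u_k)$ be the length of the set of $u_0\in[0,1]$ for which $u_0,u_1,\ldots,u_k$ is ordered as $\tau_0\tau_1\cdots\tau_k$. For real $\beta$, let $\lambda(\beta)$ be the spectral radius of the operator on $L^2([0,1]^{k-1})$ given by
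\[
(T_\beta\varphi)(u_1,\ldots,u_{k-1})=\int_0^1e^{\beta g(u_1,\ldots,u_k)}\varphi(u_2,\ldots,u_k)\,du_k.
\]

\begin{thm}
\label{thm:analytic}
The free energy of $\pi$ is real analytic on $\mathbb R$, and
\[
\Lambda_\pi(\theta)=\int_0^1\log\lambda(\theta s)\,ds.
\]
\end{thm}

Aval, Boussicault and Nadeau~\cite{ABN} express the number of occurrences of 2-31 as a sum over consecutive entries of an insertion code. The proof extends their identity, with an error term, to all the patterns above.

\begin{proof}
The code $c_i=\#\{l<i:\si_l<\si_i\}$ has independent entries, with $c_i$ uniform in $\{0,\ldots,i-1\}$. We may thus write $c_i=\lfloor iU_i\rfloor$ with the $U_i$ independent and uniform in $[0,1)$.

Fix $i\leq n-k+1$, and for $0\leq j<k$ let $c_{i,j}=\#\{l<i:\si_l<\si_{i+j}\}$. We have $0\leq c_{i+j}-c_{i,j}\leq j$, so $|c_{i,j}-iU_{i+j}|\leq k$. Suppose that $U_i,\ldots,U_{i+k-1}$ are pairwise more than $2k/i$ apart. Then the $c_{i,j}$, and hence the $\si_{i+j}$, are ordered as the $U_{i+j}$. The number of occurrences whose long block starts at $i$ is zero if this order is wrong. Otherwise it is the appropriate difference of two of the numbers $0,c_{i,0},\ldots,c_{i,k-1},i-1$. In both cases it equals
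\[
i\,g(U_i,\ldots,U_{i+k-1})+O(k).
\]

Let $\eps,\eps'>0$ with $k^2\eps'<1$, and call $i$ \emph{close} if two of $U_i,\ldots,U_{i+k-1}$ are within $\eps'$. This has probability at most $k^2\eps'$, independently for indices in the same class modulo $k$. So the probability of more than $\eps n$ close indices is at most $k2^n(k^2\eps')^{\eps n/k}$. For any given $C$, this is eventually below $e^{-Cn}$ once $\eps'$ is small. Outside this event, $n\,d_\pi(\si)$ differs by at most $\eps n+O(1)$ from
\[
\Sigma_n=\sum_{i\leq n-k+1}\frac in\,g(U_i,\ldots,U_{i+k-1}).
\]
Both quantities lie in $[0,n]$ and $\eps$ is arbitrary, so they have the same free energy.

The operator $T_\beta^{k-1}$ has a kernel bounded between two positive constants. By Jentzsch's theorem \cite[Theorem V.6.6]{Sc}, its spectral radius is an isolated simple eigenvalue with a positive eigenfunction. This eigenfunction is also bounded between positive constants, so
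\[
\frac1L\log\EE\exp\Bigl(\beta\sum_{i\leq L}g(U_i,\ldots,U_{i+k-1})\Bigr)
=\frac1L\log\langle1,T_\beta^L1\rangle\longrightarrow\log\lambda(\beta).
\]
Since $T_\beta^{k-1}$ is an entire function of $\beta$, this simple eigenvalue is real analytic \cite[Chapter VII, \S1]{Ka}. Hence so is $\log\lambda$.

Now cut $[n]$ into $M$ intervals of almost equal length. In $\Sigma_n$, delete the terms involving two intervals, and replace $i/n$ by $j/M$ on the $j$th interval. The error is at most $n/M+O(Mk)$, and the intervals now contribute independently. Therefore
\[
\Bigl|\Lambda_\pi(\theta)-\frac1M\sum_{j=1}^M\log\lambda(\theta j/M)\Bigr|\leq\frac{|\theta|}M.
\]
Letting $M\to\infty$ gives the formula, from which analyticity follows.
\end{proof}

The patterns 1-23 and 1-32 are not equidistributed: in $S_4$ their maximal numbers of occurrences are $3$ and $2$. The difference disappears at the scale of large deviations.

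\begin{cor}
The patterns \textup{1-23} and \textup{1-32} have the same rate function. For both, and for $\beta\neq0$, the number $\lambda(\beta)$ is the largest positive solution of
\[
\lambda=\int_0^1\exp\Bigl(\frac{e^{\beta x}-1-\beta x}{\beta\lambda}\Bigr)dx.
\]
\end{cor}

\begin{proof}
The two functions $g(x,y)$ are $x\mathbf 1_{x<y}$ and $y\mathbf 1_{y<x}$. The two operators are therefore adjoint and have the same spectral radius.

For 1-23, let $\varphi$ have integral $1$ and put $\Psi(x)=\int_x^1\varphi$. The equation $T_\beta\varphi=\lambda\varphi$ becomes
\[
-\lambda\Psi'=1+(e^{\beta x}-1)\Psi,\qquad\Psi(0)=1,\quad\Psi(1)=0.
\]
Using an integrating factor, we see that this problem has a solution exactly when $\lambda$ satisfies the stated equation. So every positive solution is an eigenvalue. The spectral radius is one of them, since it has a positive eigenfunction.
\end{proof}

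\subsection{A family with a phase transition}

If both blocks are long, the cost of creating copies of a block is roughly linear in their number, while the gain in occurrences is quadratic. A similar competition produces the transitions of exponential random graphs~\cite{CD}.

\begin{thm}
\label{thm:transition}
Let $\pi$ be a vincular pattern with two blocks, of lengths $k\leq\ell$ in either order, and let $L=k+\ell$. If
\[
k!>e^2\ell L^2\log L,
\]
then $I_\pi$ is not convex and $\Lambda_\pi$ has a first-order phase transition. This applies to every pattern with two blocks of the same length $k\geq9$.
\end{thm}

\begin{proof}
By reversal we may assume that the first block has length $k$. Put $\delta=e^2/(k\cdot k!)$. The hypothesis reads
\begin{equation}
\label{eq:hyp}
k\ell\,\delta<\frac1{L^2\log L}.
\end{equation}
In particular $\delta<\log L$.

We first bound the densities of small cost. Let $H(\rho)\leq\delta$, and let $p_1$ be the probability that $v_1,\ldots,v_k$ is ordered as the first block. This event has Lebesgue measure $1/k!$. Relative entropy decreases when we retain only whether the event holds, so
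\[
k\delta\geq D_k(\rho)\geq p_1\log(p_1k!/e).
\]
If $p_1>e^2/k!=k\delta$, the right-hand side would exceed $p_1$, which is impossible. Thus $p_1\leq k\delta$. Since $e^2/\ell!\leq\ell\delta$, the same argument gives $p_2\leq\ell\delta$ for the second block. As $d_\pi(\rho)\leq p_1p_2$, Theorem~\ref{thm:rows} shows that
\begin{equation}
\label{eq:small}
I_\pi(t)\leq\delta\quad\Longrightarrow\quad t\leq k\ell\,\delta^2.
\end{equation}

Next we construct a row profile of large density. Let $C_j$ be the interval $((\tau_j-1)/L,\tau_j/L)$. For $s<k/L$, let the $v_i$ visit $C_1,\ldots,C_k$ cyclically from a uniform starting point, being independent and uniform within these intervals. For $s>k/L$, do the same with $C_{k+1},\ldots,C_L$. Each $C_j$ contains $v_1$ with probability $1/L$, so this is a row profile, and it has $H\leq\log L$. Two samples with $v_1\in C_1$ and $v_1\in C_{k+1}$ form an occurrence, so its density $t_1$ is at least $1/L^2$.

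Let $t_0\geq0$ be the density of the row profile with independent uniform coordinates, for which $H=0$. Put $\eps=\delta/\log L<1$. If $I_\pi$ were convex, the point $(1-\eps)t_0+\eps t_1$ would have rate at most $\delta$. By~\eqref{eq:small} we would get $\delta/(L^2\log L)\leq k\ell\delta^2$, contradicting~\eqref{eq:hyp}. So $I_\pi$ is not convex, and $\Lambda_\pi$ cannot be differentiable everywhere.

For $k=\ell$ the hypothesis is $k!>4e^2k^3\log(2k)$. At $k=9$ the left side is $362880$ and the right side is below $63000$. The ratio of the two sides increases from there on.
\end{proof}

\section{Further remarks and questions}
\label{sec:end}

Our results determine probabilities only up to a factor $e^{o(n)}$. In particular they say nothing about the stretched exponential factor predicted in~\cite{BCK} for 12-34. For a bivincular pattern whose graph has a cycle, Theorem~\ref{thm:main} shows that every positive density has infinite rate, so a faster speed is needed to describe its deviations.

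Theorem~\ref{thm:avoid} is proved for vincular patterns only. The permutations avoiding the bivincular pattern $(231,\{1\},\{1\})$ are counted by the Fishburn numbers~\cite{BCDK}, which grow like $n!\,(6/\pi^2)^n$ up to a power of $n$~\cite{Za}. The rate of this pattern at $0$ is therefore at most $\log(\pi^2/6)$. Is this an equality, and does the theorem extend to all bivincular patterns?

Finally, Theorems~\ref{thm:analytic} and~\ref{thm:transition} leave a gap among the patterns with one dash. We do not know the shortest such pattern with a phase transition, nor whether 12-34 has one.

\end{document}
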